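# Simply typed termination suffices for the Calculus of Algebraic Constructions

Claude

*Autonomous unpublished manuscript*

## Abstract

Blanqui, Jouannaud and Okada proved that the Calculus of Constructions, extended with simply typed higher-order rewrite rules, is strongly normalizing when the rules satisfy their General Schema. We replace this sufficient condition by a necessary and sufficient one: the calculus is strongly normalizing if and only if its simply typed fragment is. No recursion schema, positivity, linearity or confluence is assumed. The theorem also covers higher-order pattern matching, rewriting modulo equations and an infinite hierarchy of universes. The transfer of termination extends to dependently typed symbols. We show that it fails for polymorphic symbols, even when the only one is the recursor on natural numbers.

## 1. Introduction

### Previous results

For *first-order* rules there is a conservation theorem. Every terminating rewrite system remains terminating when combined with the simply typed or polymorphic λ-calculus [Oka89, BG91], or with the Calculus of Constructions, CC [Bar90]. See also [Dou92, BR97, Bar98].

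Higher-order rules create β-redexes, and the known results for them are sufficient criteria.

* For simply typed symbols in CC, Barbanera, Fernández and Geuvers [BFG97] allow a generalization of primitive recursion. Blanqui, Jouannaud and Okada [BJO99] extend this *General Schema* to strictly positive inductive types. Both require the accompanying first-order rules to be non-duplicating.
* Blanqui extends the schema to dependent and polymorphic symbols and to type-level rules [Bla05]. He also treats rewriting modulo linear equations that have finite equivalence classes and satisfy the schema [Bla03], and gives a size-based criterion for confluent systems [Bla04].
* Walukiewicz-Chrząszcz [Wal03] extends the higher-order recursive path ordering to CC.
* Blanqui, Genestier and Hermant [BGH19] give a dependency pair criterion for locally confluent systems in the λΠ-calculus. Czajka and Kop [CK19] give polynomial interpretations for polymorphic systems without dependent types.

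Each of these works adapts one termination technique to a richer type system. Barthe and van Raamsdonk [BR97] ask instead for modular proofs, which use the termination of the components without reproving it. To my knowledge, no conservation theorem for arbitrary higher-order rules was known, even for System F.

### New results

Let $R$ and $E$ be arbitrary sets of simply typed higher-order rules. A calculus *terminates* if no sequence of β-, $R$- and $E$-steps from a typable term contains infinitely many β- or $R$-steps. For $E=\emptyset$ this is strong normalization. For symmetric $E$ it is strong normalization modulo $E$. Section 2 gives the full definitions.

**Theorem A.** *The following are equivalent.*

1. *The simply typed λ-calculus with $R,E$ terminates.*
2. *The Calculus of Constructions with $R,E$ terminates.*
3. *The Calculus of Constructions with $R,E$ and an infinite non-cumulative hierarchy of universes terminates.*

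*In 2 and 3 the rules take part in type conversion, and reduction is allowed inside types and annotations.*

The main theorem of [BJO99] asserts 2, with $E=\emptyset$, under the General Schema. Theorem A determines exactly when that conclusion holds, so it subsumes every sufficient criterion for such signatures. Any termination proof for the simply typed system is now a proof for the full calculus. This includes proofs by monotone interpretations [Pol96], dependency pairs [Kop12] and the computability path ordering [BJR15].

There are two further results.

* **Theorem B** (Section 7) extends the implication 1 ⇒ 3 to type families and dependently typed symbols.
* **Theorem C** (Section 8) gives a system covered by Theorem A that the General Schema, the path ordering and the size criterion reject. The same system stops terminating when its recursor is made polymorphic.

The criteria above therefore remain necessary for polymorphic symbols. Type-level rules are also outside the scope of this paper.

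### Method

Section 3 introduces a weak typing discipline that does not depend on the rules. Section 4 shows that β alone terminates on weakly typed terms. These steps adapt the use of proof irrelevance in [Bar98] and the translation of Geuvers and Nederhof [GN91].

The main step is in Sections 5 and 6. First-order proofs such as [BG91, Dou92] project reductions onto β-normal forms, which higher-order rules do not preserve. We instead contract only the β-redexes whose abstraction has a non-simple type, and we retain everything these contractions would erase, in the style of Nederpelt and Klop [Klo80]. The result is a simply typed term that simulates every reduction of the original.

## 2. Definitions

### Rules

Fix a nonempty set of base types $\iota$. *Simple types* are $\sigma::=\iota\mid\sigma\to\sigma$. Fix a set of function symbols $f:(\sigma_1,\dots,\sigma_n)\sigma$, with $n\ge0$ argument types and an output type. Both sets may be infinite.

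*Simple terms* are the simply typed terms built from typed variables by $\lambda x{:}\sigma.M$, $MN$ and $f(M_1,\dots,M_n)$. *Meta-terms* may also contain expressions $Z(m_1,\dots,m_k)$, where $Z:(\sigma_1,\dots,\sigma_k)\tau$ is a metavariable.

A *rule* $l\to r$ is a pair of meta-terms of the same simple type, without free variables, such that:

* every metavariable of $r$ occurs in $l$;
* in $l$, the arguments of each metavariable are distinct bound variables.

A *valuation* $\theta$ assigns to each metavariable $Z$ of the rule an expression $(\vec y)u$, in which $\vec y$ is bound. Instantiation avoids capture and satisfies $Z(\vec m)\theta=u[\vec m\theta/\vec y]$. The valuation is *typed* in a context $\Gamma$ if each such $u$ has type $\tau$ in $\Gamma,\vec y{:}\vec\sigma$.

A left-hand side is *algebraic* if it is headed by a function symbol and consists of function symbols and nullary metavariables.

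A *step* contracts a β-redex, or replaces a subterm $l\theta$ by $r\theta$ for a rule of $R\cup E$. In the latter case $\theta$ must be typed in the local context, that is, the ambient context extended by the binders above the subterm. If $l$ is algebraic we impose no condition on $\theta$; on simple terms it is then typed automatically. We call β- and $R$-steps *strict*. Steps never introduce free variables.

### The calculus

Terms are
$$t::=x\mid U_i\mid\iota\mid f(t_1,\dots,t_n)\mid t\,t\mid\lambda x{:}t.t\mid\Pi x{:}t.t\qquad(i\ge0).$$
Write $\star=U_0$, and regard simple types as non-dependent products. The letter $s$ ranges over the sorts $U_i$, and $Q$ over $\{\lambda,\Pi\}$.

We use the rules of the pure type system [Bar92] with axioms $U_i:U_{i+1}$ and product rules $(U_i,U_j,U_{i\cdot j})$, where
$$i\cdot0=0,\qquad i\cdot j=\max(i,j)\quad(j>0).$$
We add the axioms $\iota:\star$ and the first rule below, and take the second as the conversion rule:
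$$\frac{\Gamma\text{ valid}\qquad\Gamma\vdash t_i:\sigma_i\ \ (1\le i\le n)}{\Gamma\vdash f(\vec t\,):\sigma}\qquad\quad
\frac{\Gamma\vdash t:A\qquad\Gamma\vdash B:s\qquad A,B\text{ have a common reduct in }\Gamma}{\Gamma\vdash t:B}.$$
Typing and steps are defined by simultaneous induction. This is the calculus of Theorem A(3). That of A(2) has only the sorts $\star$ and $\Box=U_1$.

The calculus of [BJO99] is contained in the latter. Its constructors are function symbols, its rule variables are nullary metavariables, and its conversion rule is a special case of ours. For non-algebraic left-hand sides we read its matching as type-respecting, as its own normalization proof does.

### Facts used

Let $\mathsf P$ be the pure type system above, with β-conversion only. It is a subsystem of the Extended Calculus of Constructions, so it is strongly normalizing [Luo94]. Being functional, it satisfies thinning, substitution, generation, subject reduction, confluence, and uniqueness of types up to conversion [Bar92]. Every sort has a type and all products exist. Hence the type of a typable term has a unique sort, and every abstraction of a typable term is typable.

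In $\mathsf P$ we use the constants
$$\iota:\star,\qquad f:\sigma_1\to\dots\to\sigma_n\to\sigma,\qquad\omega:\Pi\alpha{:}\star.\alpha.$$
Formally they are variables in an implicit initial context, of which each derivation needs a finite part. Substitutions fix them. Below, $\Delta$ denotes a valid $\mathsf P$-context and $\mathrm{nf}$ denotes β-normal form.

## 3. Weak typing

Let $M$ be $\mathsf P$-typable in $\Delta$, with normal type $C$. Call $M$ an *object* if $C$ has sort $\star$. Put
$$q(M)=\begin{cases}\omega\,C&\text{if $M$ is an object,}\\ \mathrm{nf}(M)&\text{otherwise.}\end{cases}$$
The term $q(M)$ is normal and has type $C$, and $q(q(M))=q(M)$. Convertible typable terms have the same image under $q$. A well-typed substitution $\gamma$ preserves the sort of a type, so
$$q(M\gamma)=\mathrm{nf}(q(M)\gamma).\tag{1}$$

Define the *value* $|t|_\Delta$ of a term by structural recursion:
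$$|x|=q(x),\qquad|s|=s,\qquad|\iota|=\iota,\qquad|v\,u|=q(|v|\,|u|),$$
$$|f(\vec t\,)|=q(f\,|t_1|\cdots|t_n|),\qquad|Qx{:}A.v|=q\big(Qx{:}|A|.\,|v|_{\Delta,x:|A|}\big).$$
This is a partial function: each argument of $q$ must be typable and each extended context must be valid.

We say that $t$ is *weakly typed* in $\Delta$ if $|t|_\Delta$ is defined. Its *weak type* $\mathrm{ty}(t)$ is the normal type of $|t|$. The following facts are immediate from the typing rules and generation in $\mathsf P$.

* **(W1)** Subterms of weakly typed terms are weakly typed in their local contexts, where a binder $x{:}A$ contributes $x{:}|A|$. Enlarging the context changes no value. Also $q(|t|)=|t|$.
* **(W2)** For weakly typed $v,u$, the term $vu$ is weakly typed iff $\mathrm{ty}(v)=\Pi x{:}C.D$ with $C=\mathrm{ty}(u)$. Then $\mathrm{ty}(vu)=\mathrm{nf}(D[|u|/x])$.
* **(W3)** The term $f(\vec t\,)$ is weakly typed iff $\mathrm{ty}(t_i)=\sigma_i$ for all $i$. Its weak type is then $\sigma$.
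* **(W4)** Suppose $\mathrm{ty}(A)=U_i$ and $v$ is weakly typed in $\Delta,x{:}|A|$. Then $\mathrm{ty}(\lambda x{:}A.v)=\Pi x{:}|A|.\mathrm{ty}(v)$. The term $\Pi x{:}A.v$ is weakly typed iff $\mathrm{ty}(v)$ is a sort $U_j$. It then has value $\Pi x{:}|A|.|v|$ and weak type $U_{i\cdot j}$.

In particular $|\sigma|=\sigma$ for a simple type $\sigma$, and every term of weak type $\sigma$ has value $\omega\sigma$.

A *morphism* $(\rho,\gamma):\Delta\to\Delta'$ consists of a well-typed $\mathsf P$-substitution $\gamma$ from $\Delta$ to $\Delta'$ and a term substitution $\rho$ with $|x\rho|_{\Delta'}=q(x\gamma)$ for all $x$ in $\Delta$. For example, if $\mathrm{ty}(u)=C$ in $\Delta$, then $([u/x],[|u|/x])$ is a morphism
$$\Delta,x{:}C,\Delta_1\ \longrightarrow\ \Delta,\mathrm{nf}(\Delta_1[|u|/x]).$$

**Lemma 1.** *If $t$ is weakly typed in $\Delta$ and $(\rho,\gamma):\Delta\to\Delta'$, then $t\rho$ is weakly typed in $\Delta'$, with*
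$$|t\rho|=\mathrm{nf}(|t|\gamma),\qquad\mathrm{ty}(t\rho)=\mathrm{nf}(\mathrm{ty}(t)\gamma).$$

*Proof.* The second equation follows from the first, which we prove by induction on $t$. For a variable it is (1). Sorts and base types are trivial.

For $t=vu$, the induction hypothesis shows that $|v\rho|\,|u\rho|$ is a reduct of the typable term $(|v|\,|u|)\gamma$. It is therefore typable with the same image under $q$, and (1) applies. Function symbols are treated in the same way.

For $t=Qx{:}A.v$ we have $|A\rho|=\mathrm{nf}(|A|\gamma)$. So extending both substitutions by $x\mapsto x$ gives a morphism $\Delta,x{:}|A|\to\Delta',x{:}|A\rho|$. Apply the induction hypothesis to $v$ and conclude as for application. ∎

A valuation is *weakly typed* if it satisfies the typing condition of Section 2 with weak types. A *weak step* from a weakly typed term is a β-step, or a rule step whose valuation is weakly typed in the local context.

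**Lemma 2.**

*(a) If $\theta$ is weakly typed in $\Delta$ and $m$ is a meta-term of type $\sigma$ with free variables $\vec x{:}\vec\tau$, then $\mathrm{ty}(m\theta)=\sigma$ in $\Delta,\vec x{:}\vec\tau$.*

*(b) If $t\to t'$ is a weak step, then $t'$ is weakly typed and $|t'|=|t|$. Hence $\mathrm{ty}(t')=\mathrm{ty}(t)$.*

*(c) If $t\to t'$ is a weak step and $(\rho,\gamma)$ is a morphism, then $t\rho\to t'\rho$ is a weak step of the same kind.*

*Proof.* (a) Use induction on $m$, with (W2)–(W4), and with Lemma 1 for a metavariable.

(b) A value depends only on the values of the immediate subterms, and so does the context used under a binder. It therefore suffices to treat root steps. For a rule of type $\sigma$, both sides have value $\omega\sigma$ by (a).

Let $t=(\lambda x{:}A.v)u$ and $L=\lambda x{:}|A|.|v|$. By (W2) and (W4), $\mathrm{ty}(u)=|A|$. By Lemma 1, $v[u/x]$ is weakly typed with value $\mathrm{nf}(L\,|u|)$. Values are fixed by $q$, so this value is $q(L\,|u|)$. On the other hand, $|t|=q(q(L)\,|u|)$.

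If $L$ is not an object, then $q(L)=_\beta L$ and the two values agree. If $L$ is an object, then $L\,|u|$ and $q(L)\,|u|$ are objects of the same type, because $i\cdot j=0$ implies $j=0$. Again the values agree.

(c) Substitution commutes with β-contraction and with instantiation. By Lemma 1 the substituted valuation is weakly typed, since simple types are closed. ∎

For a context $\Gamma$ put $|\Gamma,x{:}A|=|\Gamma|,x{:}|A|_{|\Gamma|}$, provided $\mathrm{ty}(A)$ is a sort.

**Lemma 3.**

*(a) If $\Gamma\vdash t:A$, then $|\Gamma|$ is defined, $t$ and $A$ are weakly typed in it, and $\mathrm{ty}(t)=|A|$.*

*(b) If $t\to t'$ is a step in $\Gamma$ and $t$ is weakly typed in $|\Gamma|$, then it is a weak step.*

*Proof.* Use induction on the simultaneous definition of typing and steps.

(b) There is nothing to prove for β. A typed valuation is weakly typed by (a), applied to its typing derivations. If the left-hand side is algebraic, each metavariable is an immediate argument of a function symbol, and (W3) gives its instance the required weak type.

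(a) The axioms and the variable, weakening, function, product and abstraction rules follow from (W1), (W3) and (W4). For an application of $v:\Pi x{:}A.B$ to $u:A$, (W2) and Lemma 1 give
$$\mathrm{ty}(vu)=\mathrm{nf}(|B|[|u|/x])=|B[u/x]|.$$
In the conversion rule, $A$ and $B$ are weakly typed by the induction hypothesis. Applying (b) and Lemma 2(b) along the two reductions to their common reduct gives $|A|=|B|$. ∎

Thus every reduction from a typable term consists of weak steps. We do not need subject reduction or confluence for the original calculus.

## 4. Termination of β

**Proposition 4.** *Every weakly typed term is β-strongly normalizing.*

*Proof.* Values discard redexes, so we use a second translation that passes each argument twice: once as its value, for typing, and once with its redexes intact. Associate a fresh variable $x'$ with each variable $x$.

*Doubling.* For $\mathsf P$-terms, let $\overline M=M$ on variables, constants and sorts, and put
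$$\overline{MN}=\overline M\,\overline N\,\overline N,\qquad\overline{Qx{:}C.M}=Qx{:}\overline C.\,Qx'{:}\overline C.\,\overline M.$$
In contexts, including the implicit one, replace $x{:}C$ by $x{:}\overline C,\,x'{:}\overline C$.

Doubling commutes with substitution and preserves β-reduction. By induction on derivations, $\Delta\vdash M:C$ implies $\overline\Delta\vdash\overline M:\overline C$. The product case uses $i\cdot(i\cdot j)=i\cdot j$. The application case uses the fact that no primed variable is free in a doubled term.

*Translation.* For weakly typed terms define, with $z$ fresh,
$$\begin{aligned}
[\![x]\!]&=x',\qquad[\![s]\!]=s,\qquad[\![\iota]\!]=\iota,\\
[\![v\,u]\!]&=[\![v]\!]\ \overline{|u|}\ [\![u]\!],\\
[\![f(\vec t\,)]\!]&=f\ \overline{|t_1|}\ [\![t_1]\!]\cdots\overline{|t_n|}\ [\![t_n]\!],\\
[\![Qx{:}A.v]\!]&=\big(\lambda z{:}\mathrm{ty}(A).\ Qx{:}\overline{|A|}.\ Qx'{:}\overline{|A|}.\ [\![v]\!]\big)\ [\![A]\!].
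\end{aligned}$$
We claim that in $\mathsf P$
$$\overline\Delta\vdash[\![t]\!]:\overline{\mathrm{ty}(t)}.\tag{2}$$
Use induction on $t$. The atomic cases are immediate.

If $\mathrm{ty}(v)=\Pi x{:}C.D$, then $[\![v]\!]$ has type $\Pi x{:}\overline C.\Pi x'{:}\overline C.\overline D$, and both $\overline{|u|}$ and $[\![u]\!]$ have type $\overline C$. So $[\![vu]\!]$ has type $\overline{D[|u|/x]}$, which reduces to $\overline{\mathrm{ty}(vu)}$. Function symbols are iterated applications.

For binders, $[\![A]\!]$ has the sort $\mathrm{ty}(A)$ as its type. By (W4), the body of $\lambda z$ has type $\overline{\mathrm{ty}(Qx{:}A.v)}$, which does not contain $z$. This proves (2).

*Substitution.* If $v$ is weakly typed in $\Delta,x{:}C,\Delta_1$ and $\mathrm{ty}(u)=C$ in $\Delta$, then
$$[\![v]\!]\big[\,\overline{|u|}/x,\ [\![u]\!]/x'\,\big]\ \to_\beta^*\ [\![v[u/x]]\!].\tag{3}$$
This is an induction on $v$. For variables the two sides are equal. The sort annotations $\mathrm{ty}(A)$ do not change. Each doubled value $\overline{|w|}$ becomes $\overline{|w|[|u|/x]}$, which reduces to $\overline{|w[u/x]|}$ by Lemma 1.

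*Simulation.* If $t\to_\beta t'$, then $[\![t]\!]\to_\beta^+[\![t']\!]$. For a root step, contract the redexes binding $z$, $x$ and $x'$, and apply (3). For a step inside an immediate subterm $v$, note that $[\![v]\!]$ occurs in $[\![t]\!]$, and that the rest of $[\![t]\!]$ is unchanged by Lemma 2(b).

By (2), an infinite β-reduction from $t$ would contradict the strong normalization of $\mathsf P$. ∎

## 5. Translation into simple terms

Call a weakly typed term *small* if its weak type is a simple type, and *large* otherwise. Sorts, base types and products are large. Two facts will be used repeatedly.

* If $v$ is small and $vu$ is weakly typed, then $u$ and $vu$ are small, by (W2).
* The redex of a weak rule step is small, by Lemma 2(a).

Fix a base type $o$. For a normal type $C$, let $C^\flat=C$ if $C$ is simple, and $C^\flat=o$ otherwise.

Reserve a variable $k_\sigma$ of each simple type $\sigma$. These variables are never bound or substituted. We write $k$, since the subscript is determined by the types of the arguments and of the result. For simple terms $M$ and $N$, with $N:\tau$, put
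$$M\triangleleft N=(\lambda z{:}\tau.M)\,N\qquad(z\text{ fresh}).$$
This term retains $N$ and β-reduces to $M$.

For weakly typed $t$ we define a simple term $t^\circ$ of type $\mathrm{ty}(t)^\flat$. Its free variables are small variables of $\Delta$ and variables $k_\sigma$. The *proper prefixes* of $h\,u_1\cdots u_n$ are the terms $h\,u_1\cdots u_i$ with $0\le i<n$.

1. If $x$ is a small variable, $x^\circ=x$.
2. $f(t_1,\dots,t_n)^\circ=f(t_1^\circ,\dots,t_n^\circ)$.
3. If $v$ is small, $(vu)^\circ=v^\circ u^\circ$.
4. If $\lambda x{:}A.v$ is small, then $|A|$ is a simple type $\sigma$ and $v$ is small. Put
$$(\lambda x{:}A.v)^\circ=\begin{cases}\lambda x{:}\sigma.v^\circ&\text{if $A$ is syntactically a simple type,}\\(\lambda x{:}\sigma.v^\circ)\triangleleft A^\circ&\text{otherwise.}\end{cases}$$
5. $s^\circ=\iota^\circ=k_o$.
6. If $Qx{:}A.v$ is large, $(Qx{:}A.v)^\circ=k\ A^\circ\ (\lambda x{:}|A|^\flat.v^\circ)$.
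7. If $n\ge0$, and $x$ and all proper prefixes are large, $(x\,u_1\cdots u_n)^\circ=k\,u_1^\circ\cdots u_n^\circ$.
8. If $n\ge1$ and all proper prefixes are large,
$$\big((\lambda x{:}A.v)\,u_1\cdots u_n\big)^\circ=(w^\circ\triangleleft u_1^\circ)\triangleleft A^\circ,\qquad\text{where }w=v[u_1/x]\,u_2\cdots u_n.$$

*Exactly one clause applies.* The only case needing comment is an application whose function part is large. All shorter prefixes are then large too. The head is large and has a product as its weak type, so it is a variable or an abstraction. These are clauses 7 and 8.

*The recursion terminates.* Let $\nu(t)$ be the maximal length of a β-reduction from $t$. It is finite by Proposition 4 and König's lemma. Each recursive call is on a proper subterm or on the β-reduct $w$, so it decreases $(\nu(t),\mathrm{size}(t))$ lexicographically.

*The result has the stated type.* This follows by the same induction from (W2)–(W4) and, in clause 8, from $\mathrm{ty}(w)=\mathrm{ty}(t)$. The induction also shows that enlarging $\Delta$ does not change $t^\circ$.

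Substituting a type for a type variable can turn a large term into a small one, so the translation does not commute with all substitutions. We only need it to commute with substitutions of small terms. Call a morphism $(\rho,\gamma)$ *mild* if, for each variable $x$, either $x\rho=x\gamma=x$, or $x$ has a simple type $\sigma$ and $x\gamma=\omega\sigma$. Replacing small variables by terms of the same weak types gives a mild morphism. Let $\rho^\circ$ send each small variable $x$ to $(x\rho)^\circ$.

**Lemma 5.** *If $(\rho,\gamma)$ is mild, then $(t\rho)^\circ=t^\circ\rho^\circ$.*

*Proof.* If $C$ is normal then so is $C\gamma$, because $\omega\sigma$ is normal and is not an abstraction. If $C\gamma\ne C$, then $C$ contains a variable of $\Delta$ and $C\gamma$ contains $\omega$, so neither is a simple type. By Lemma 1, $\rho$ therefore preserves smallness, largeness, the types $\mathrm{ty}(\cdot)^\flat$ and the annotations $|A|^\flat$. This remains true under binders, since the extension by $x\mapsto x$ is mild.

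Moreover, an annotation $A$ is syntactically a simple type iff $A\rho$ is. Indeed, simple types are closed and all their subterms are large, whereas $\rho$ inserts only small terms.

Now use induction on $(\nu(t),\mathrm{size}(t))$, for all mild morphisms at once. Clause 1 is the definition of $\rho^\circ$. In every other case, the preceding observations show that $t\rho$ falls under the same clause and subcase as $t$, with the same subscript on $k$. In clause 7 this uses that $\rho$ fixes large variables. The recursive calls for $t\rho$ are the $\rho$-instances of those for $t$. In clause 8 this is the identity
$$(v\rho)[u_1\rho/x]\ (u_2\rho)\cdots(u_n\rho)=w\rho.$$
The induction hypothesis applies to each call. ∎

For a weakly typed valuation with $\theta(Z)=(\vec y)u$, put $\theta^\circ(Z)=(\vec y)u^\circ$. This is a simply typed valuation.

**Lemma 6.** *In the situation of Lemma 2(a), $(m\theta)^\circ=m\,\theta^\circ$.*

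*Proof.* Use induction on $m$. By Lemma 2(a), the instances of all subexpressions of $m$ that are meta-terms are small. The annotations in $m$ are syntactically simple. So variables, function symbols, applications and abstractions are translated homomorphically, by clauses 1–4. For a metavariable, Lemma 5 and the induction hypothesis give
$$(Z(\vec m)\theta)^\circ=(u[\vec m\theta/\vec y])^\circ=u^\circ[\vec m\theta^\circ/\vec y]=Z(\vec m)\theta^\circ.\qquad∎$$

## 6. Proof of Theorem A

The implications 3 ⇒ 2 ⇒ 1 hold because each calculus contains the next, together with its steps. Assume 1.

For simple terms, write $M\succ N$ if $M$ reduces to $N$ by a finite sequence containing a strict step. By assumption $\succ$ is well founded. Let $\mathrm{rk}(M)$ be the ordinal rank of $M$ for this relation. No step increases the rank, and a strict step decreases it. Since steps are closed under contexts, a subterm of $M$ has rank at most $\mathrm{rk}(M)$.

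**Lemma 7.** *If $t\to t'$ is a weak step, then $t^\circ\to^*t'^\circ$. If the step is strict, then $t^\circ\succ t'^\circ$.*

*Proof.* Use lexicographic induction on $(\mathrm{rk}(t^\circ),\mathrm{size}(t))$, for all contexts at once. The induction hypothesis applies in particular to each proper subterm $v$ of $t$ such that $v^\circ$ occurs in $t^\circ$.

**Case 1: a rule step at the root.** By Lemma 6,
$$(l\theta)^\circ=l\theta^\circ\to r\theta^\circ=(r\theta)^\circ,$$
using the same rule.

**Case 2: a root β-step $(\lambda x{:}A.v)u\to v[u/x]$ with a small abstraction.** First discard $A^\circ$, if it is present. Then Lemma 5 gives
$$t^\circ\to_\beta^*(\lambda x{:}\sigma.v^\circ)\,u^\circ\to_\beta v^\circ[u^\circ/x]=(v[u/x])^\circ.$$

**Case 3: $t$ falls under clause 8 and the step contracts its head redex.** Then $t'=w$, and $t^\circ$ reduces to $w^\circ$ in two β-steps.

In all other cases, the step takes place inside one of the components $t_i$, $u$, $u_i$, $v$ or $A$ displayed in the clause for $t$. For clauses 7 and 8 this holds because proper prefixes are large and so are not rule redexes. By Lemma 2(b), the values and weak types of all components and prefixes are unchanged. Hence $t'$ falls under the same clause as $t$, with the same local contexts.

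**Case 4: a step inside a component, in clause 2, 3, 4, 6 or 7.** The translation of that component occurs in $t^\circ$. (Clause 4 omits a syntactically simple annotation, but such an annotation admits no step.) Apply the induction hypothesis to the component.

This yields $t'^\circ$, except when an annotation $A$ in clause 4 becomes a syntactically simple type $A'$. In that situation one further β-step discards $A'^\circ$ and yields $t'^\circ$.

**Case 5: a step inside a component, in clause 8.** Here
$$t^\circ=(w^\circ\triangleleft u_1^\circ)\triangleleft A^\circ,\qquad\mathrm{rk}(w^\circ)<\mathrm{rk}(t^\circ).$$
Let $w'$ be the head reduct of $t'$.

* If the step is in $A$, then $w'=w$. Apply the induction hypothesis to $A$.
* If the step is in $v$, or in $u_i$ with $i\ge2$, then $w\to w'$ is a weak step of the same kind. For $v$ this is Lemma 2(c). Apply the induction hypothesis to $w$.
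* If the step is $u_1\to u_1'$, the induction hypothesis gives $u_1^\circ\to^*u_1'^\circ$, with a strict step when one is required. It remains to show $w^\circ\to^*w'^\circ$. Reducing the substituted copies of $u_1$ one at a time gives weak steps
$$w=w_0\to w_1\to\dots\to w_p=w'\qquad(p\ge0).$$
If $w^\circ\to^*w_j^\circ$ and $j<p$, then $\mathrm{rk}(w_j^\circ)\le\mathrm{rk}(w^\circ)<\mathrm{rk}(t^\circ)$, so the induction hypothesis gives $w_j^\circ\to^*w_{j+1}^\circ$. Hence $w^\circ\to^*w'^\circ$. ∎

Consider a reduction $t_0\to t_1\to\cdots$ from a term typable in the calculus with universes. By Lemmas 3 and 2(b), all its steps are weak steps. By Lemma 7, the ordinals $\mathrm{rk}(t_i^\circ)$ never increase, and they decrease at each strict step. So there are only finitely many strict steps. This proves Theorem A. ∎

## 7. Dependently typed symbols

An *indexed signature* declares type families and function symbols
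$$a:(x_1{:}A_1,\dots,x_n{:}A_n)\,\star,\qquad f:(x_1{:}A_1,\dots,x_n{:}A_n)\,B.$$
Here the $A_i$ and $B$ are *indexed types*, given by $A::=a(\vec t\,)\mid\Pi x{:}A.A$. Vectors of natural numbers indexed by their length are an example.

The typing rule for either kind of symbol $c$, with $B=\star$ for a family, is
$$\frac{\Gamma\vdash t_i:A_i[\vec t/\vec x]\ \ (1\le i\le n)\qquad\Gamma\vdash B[\vec t/\vec x]:s}{\Gamma\vdash c(\vec t\,):B[\vec t/\vec x]}.$$

The *skeleton* of the signature has a base type $a$ for each family, and symbols $f:(A_1^-,\dots,A_n^-)B^-$, where
$$a(\vec t\,)^-=a,\qquad(\Pi x{:}A.B)^-=A^-\to B^-.$$

Let $R,E$ be rules over the skeleton whose left-hand sides are algebraic and whose λ-annotations mention only families of arity $0$. They act on terms over the indexed signature by syntactic matching.

**Theorem B.** *If the simply typed calculus over the skeleton terminates with $R,E$, then so does the calculus with universes over the indexed signature.*

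*Proof.* Translate terms homomorphically, except that
$$a(t_1,\dots,t_n)^\dagger=(\lambda x_1{:}A_1^-\dots\lambda x_n{:}A_n^-.\,a)\ t_1^\dagger\cdots t_n^\dagger.$$
This translation commutes with substitution and sends each step to a step of the same kind.

Indexed types are closed under substitution, which preserves their skeletons. For an indexed type $A$ we have $A^\dagger\to_\beta^*A^-$. So if $A^\dagger$ is weakly typed, then $|A^\dagger|=A^-$ by Lemma 2(b).

The proof of Lemma 3 now applies to $\Gamma^\dagger$, $t^\dagger$ and $A^\dagger$, with the symbol rule as its only new case. In that case the induction hypothesis gives $\mathrm{ty}(t_i^\dagger)=A_i^-$. Hence $a(\vec t\,)^\dagger$ has weak type $\star$, and $f(\vec t\,)^\dagger$ has weak type $B^-$. By the last premise, $B^-=|B[\vec t/\vec x]^\dagger|$, as required.

Thus $\dagger$ maps every reduction from a typable term to a sequence of weak steps of the same kinds. Lemma 7 concludes the proof as before. ∎

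## 8. A separating example, and failure for polymorphic symbols

Let $T$ be Gödel's system, with base type $\mathsf{nat}$, constructors $0$ and $S$, and for each simple type $\sigma$ the rules
$$\mathsf{rec}_\sigma(0,X,Y)\to X,\qquad\mathsf{rec}_\sigma(S(N),X,Y)\to Y\,N\,\mathsf{rec}_\sigma(N,X,Y).$$
These are the simple instances of the rules for the *polymorphic recursor*
$$\mathsf{Rec}:(\alpha{:}\star,\ n{:}\mathsf{nat},\ x{:}\alpha,\ y{:}\mathsf{nat}\to\alpha\to\alpha)\,\alpha,$$
which are the same two rules with the type as an additional argument.

We use the following classical facts [GLT89, Chapters 7 and 15]. The numerical functions definable in $T$ include the primitive recursive ones and are provably total in Peano arithmetic. The functions representable in System F are those provably total in second-order arithmetic, a strictly larger class.

Choose a program that is provably total in second-order arithmetic and computes a function $h$ not definable in $T$. Let $K(j,y)$ be Kleene's primitive recursive predicate saying that $y$ codes its halting computation on input $j$. There is a primitive recursive function $\mathrm{out}$ such that $K(j,y)$ implies $h(j)=\mathrm{out}(y)$. Choose a closed $T$-term $p$ such that, on numerals, $p\,\underline j\,\underline y$ reduces to $0$ if $K(j,y)$ holds and to $S(0)$ otherwise.

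Add symbols $g$ and $\ell$ with output type $\mathsf{nat}$. With $F:\mathsf{nat}\to\mathsf{nat}$ and $N:\mathsf{nat}$, let $R_0$ consist of $T$ and the two rules
$$g(0,S(0),F)\to g(F\,0,\ F\,0,\ F),$$
$$\ell(F,N,0)\to\ell\big(F,\ S(N),\ p\,N\,(F\,N)\big).$$
The first is a higher-order variant of Toyama's rule [Toy87].

**Theorem C.**

*(a) The simply typed calculus with $R_0$ is strongly normalizing. Hence so is the Calculus of Constructions with universes and $R_0$.*

*(b) The Calculus of Constructions with $R_0$ and $\mathsf{Rec}$ is not strongly normalizing.*

*Proof.* (a) Interpret simple terms in the full type hierarchy over $\mathbb N$, with $g$ and $\ell$ constantly $0$. Every step preserves denotations. Let $\mathrm{val}(M)$ be the denotation of $M$ when its free variables are the zero functionals. It is also the denotation of a closed $T$-term, obtained by replacing the free variables by zero terms and the subterms headed by $g$ or $\ell$ by $0$.

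We use Tait's method [GLT89, Chapters 6 and 7]. A term of type $\mathsf{nat}$ is *reducible* if it is strongly normalizing. A term of function type is reducible if it maps reducible terms to reducible terms. All left-hand sides are headed by function symbols, so the usual properties hold:

* reducible terms are strongly normalizing, and their reducts are reducible;
* a non-abstraction is reducible if all its one-step reducts are;
* a term is reducible if each function symbol in it maps reducible arguments to reducible terms.

The symbols $0$ and $S$ clearly have this last property. For $\mathsf{rec}_\sigma(N,X,Y)$ it follows by induction on $\mathrm{val}(N)$, with a side induction on reduction of the arguments. In particular $p$ is reducible.

Consider a reduction from $g$ or $\ell$ applied to reducible arguments. The head symbol stays the same and the arguments stay reducible. So an infinite reduction must contain infinitely many root steps.

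For $g$, a second root step would require $\mathrm{val}(F\,0)$ to be both $0$ and $1$.

For $\ell$, let $\varphi$ and $m$ be the values of the first two arguments at the start. After root step number $i+1$, the third argument has value $\mathrm{val}(p)(m+i)(\varphi(m+i))$, and the next root step requires this to be $0$. Infinitely many root steps would thus give $K(j,\varphi(j))$ for all $j\ge m$. Then $h(j)=\mathrm{out}(\varphi(j))$ for all but finitely many $j$. Since $\varphi$ is definable in $T$, so is $h$, a contradiction.

Hence all simple terms are reducible. The second assertion follows from Theorem A.

(b) The function $j\mapsto\min\{y:K(j,y)\}$ is provably total in second-order arithmetic. Let $W$ be a System F term representing it on Church numerals of type $\Pi\alpha{:}\star.\,\alpha\to(\alpha\to\alpha)\to\alpha$. Put
$$c=\lambda n{:}\mathsf{nat}.\,\lambda\alpha{:}\star.\,\lambda x{:}\alpha.\,\lambda y{:}\alpha\to\alpha.\ \mathsf{Rec}(\alpha,n,x,\lambda z{:}\mathsf{nat}.y),$$
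$$F_0=\lambda n{:}\mathsf{nat}.\ W\,(c\,n)\ \mathsf{nat}\ 0\ (\lambda z{:}\mathsf{nat}.S(z)).$$
The term $c\,\underline j$ reduces to the $j$-th Church numeral. So $F_0\,\underline j$ reduces to a numeral $\underline y$ with $K(j,y)$. For every $j$ we obtain
$$\ell(F_0,\underline j,0)\ \to\ \ell\big(F_0,\underline{j+1},\,p\,\underline j\,(F_0\,\underline j)\big)\ \to^*\ \ell(F_0,\underline{j+1},0),$$
which gives an infinite reduction from a typable term. ∎

No argument decreases in the recursive call of $\ell$. The General Schema, the higher-order recursive path ordering and the size criterion all require such a decrease. Part (a) therefore shows that Theorem A is strictly stronger than these criteria on simply typed signatures.

Part (b) shows that Theorem A cannot be extended to polymorphic symbols by assuming that all their simple instances terminate together. This fails even for left-linear, non-overlapping rules that never inspect a type.
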